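\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Dc}{\mathcal D_0}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ec}{\mathcal E}

\begin{document}

\title{Optimal regularity of geodesics for\\ convex complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study geodesics in a space of potentials on a compact Hermitian manifold, when the eigenvalues of the complex Hessian are constrained to an arbitrary convex, symmetric, monotone set. We prove that any two smooth strictly admissible potentials are joined by a unique $C^{1,1}$ geodesic. This was known on K\"ahler manifolds for the sets defined by right-Noetherian polynomials. We also allow endpoints that are only $C^{1,1}$, one of which may be degenerate. The spatial Hessian then remains bounded, and the second time derivative is at most $C/(t(1-t))$. The exponent in this bound cannot be lowered. Moreover, on every manifold and for every admissible set, a $C^0$-small smooth change of one endpoint produces a geodesic that is not twice differentiable at an interior point.
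\end{abstract}

\tableofcontents

\section{Introduction}

Geodesics in the space of K\"ahler potentials solve a homogeneous complex Monge--Amp\`ere equation \cite{Sem,Don}. X.~Chen \cite{Chen} constructed weak solutions with bounded complex Hessian, and Chu, Tosatti and Weinkove \cite{CTW} showed that they are $C^{1,1}$. The same regularity has been obtained under other constraints on the Hessian, by Chu \cite{Chu} for the space of volume forms (see \cite{Geo} for a Hermitian version) and by Jin \cite{Jin} for $k$-positive potentials. The most general result is due to Ghosh, Jin, Wang and Xu \cite{GJWX}, following Chen, Ghosh and Nie \cite{CGN}. On a K\"ahler manifold, they constrain the eigenvalues to the set $\Upsilon_{g_2}$ attached to a right-Noetherian polynomial of any degree $d\le n$. They prove that two smooth strictly admissible potentials are then joined by a unique $C^{1,1}$ geodesic.

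In this paper we show that neither the polynomial nor the K\"ahler condition is needed. We also weaken the assumptions on the endpoints and show that the resulting regularity is optimal.

Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$. Let $\chi$ be a smooth real $(1,1)$-form, not necessarily closed, and write $\chi_\varphi=\chi+\ddc\varphi$. Let $\Upsilon\subset\RR^n$ be any set such that
\begin{equation}\label{hyp}
\Upsilon\text{ is open, convex and symmetric},\qquad
\emptyset\ne\Upsilon\ne\RR^n,\qquad
\Upsilon+[0,\infty)^n\subset\Upsilon .
\end{equation}
For a Hermitian matrix or a real $(1,1)$-form $A$, we write $A\in\Upsilon$ if its vector of eigenvalues (with respect to $\omega$) lies in $\Upsilon$. Put
\[
\Hc=\{\varphi\in C^\infty(X):\chi_\varphi\in\Upsilon\},\qquad
\Hc^{1,1}=\{\varphi\in C^{1,1}(X):\chi_\varphi\in\overline\Upsilon\ \text{a.e.}\}.
\]
We call $\varphi\in\Hc^{1,1}$ \emph{strictly admissible} if $\chi_\varphi-\delta\omega\in\overline\Upsilon$ a.e.\ for some $\delta>0$.

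As in \cite{GJWX}, a function $\varphi$ on $X\times[0,1]$ has the block Hessian
\[
H_\varphi=\begin{pmatrix}a&b^*\\ b&A\end{pmatrix},\qquad
a=\frac{\partial_t^2\varphi}{4},\quad b=\frac{\partial_X\partial_t\varphi}{2},\quad A=\chi_\varphi,
\]
and the admissible block domain is
\[
\Dc=\{H: a>0,\ A-bb^*/a\in\Upsilon\}.
\]
A \emph{weak geodesic} is a continuous function $\varphi$ on $X\times[0,1]$ which lies in $W^{2,r}_{\rm loc}(X\times(0,1))$ for some $r>2n+1$ and satisfies
\begin{equation}\label{geo}
H_\varphi\in\partial\Dc\quad\text{almost everywhere}.
\end{equation}
For $\Upsilon=\Upsilon_{g_2}$ this is the geodesic equation of \cite{GJWX}; see Lemma \ref{block}. We keep the name in general, although \eqref{geo} need not come from a Riemannian metric on $\Hc$. Our main theorem is the following.

\begin{thm}\label{main}
Assume \eqref{hyp}. Let $\varphi_0,\varphi_1\in\Hc^{1,1}$, and suppose that at least one of them is strictly admissible.
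\begin{enumerate}
\item There is a unique weak geodesic $\varphi$ from $\varphi_0$ to $\varphi_1$. It is Lipschitz on $X\times[0,1]$ and locally $C^{1,1}$ on $X\times(0,1)$. Almost everywhere,
\begin{equation}\label{est}
|\nabla_X^2\varphi|\le C,\qquad
|\nabla_X\partial_t\varphi|^2\le C\,\partial_t^2\varphi,\qquad
0\le\partial_t^2\varphi\le\frac{C}{t(1-t)} .
\end{equation}
The constant depends only on $(X,\omega,\chi,\Upsilon)$, on a bound for $\|\varphi_j\|_{C^{1,1}}$, and on the number $\delta$ for the strictly admissible endpoint.
\item If $\varphi_0\in\Hc$, then $\partial_t^2\varphi\le C/(1-t)$, where $C$ may also depend on $\varphi_0$. If $\varphi_0,\varphi_1\in\Hc$, then $\varphi\in C^{1,1}(X\times[0,1])$.
\end{enumerate}
\end{thm}

The sets $\Upsilon_{g_2}$ satisfy \eqref{hyp} by \cite[Section 2]{GJWX}. Hence Theorem \ref{main} contains the existence, uniqueness and regularity of geodesics proved in \cite[Theorem 1.1]{GJWX}. It also applies to the superlevel sets of concave, increasing, symmetric functions, and to the cones of $m$-plurisubharmonic functions, on which every sum of $m$ eigenvalues is positive. For $1<m<n$, no nonzero multi-affine polynomial vanishes on the boundary of these cones.

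For K\"ahler potentials with bounded Laplacian, a bound on the spatial Laplacian along the geodesic is known \cite{He,Ber2,DR}. We have not found the time estimate in \eqref{est} for $C^{1,1}$ endpoints in the literature, even in that case.

Our second theorem shows that Theorem \ref{main} is sharp.

\begin{thm}\label{sharp}
Assume \eqref{hyp}.
\begin{enumerate}
\item Let $\varphi_0,\varphi_1\in\Hc$, and let $x_0$ be a point where $d\varphi_0\ne d\varphi_1$. There are potentials $\tilde\varphi_0\in\Hc$, arbitrarily close to $\varphi_0$ in $C^0$, whose geodesic $\tilde\varphi$ to $\varphi_1$ has the following property: $t\mapsto\tilde\varphi(x_0,t)$ is not twice differentiable at some $t_0\in(0,1)$.
\item There is a flat torus, with a form $\chi$ such that $0\in\Hc$, on which the following holds. For every $\gamma<1$ there is $\varphi_1\in\Hc^{1,1}$ such that $(1-t)^\gamma\partial_t^2\varphi$ is unbounded for the geodesic $\varphi$ from $0$ to $\varphi_1$.
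\end{enumerate}
\end{thm}

For K\"ahler potentials, obstructions to higher regularity on the closed cylinder $X\times[0,1]$ were found in \cite{LV,DL,Dar}. Part (1) gives an interior obstruction, for every $X$ and every $\Upsilon$. Our examples use contact sets of rooftop envelopes and harmonic comparison. Xiao and Yao \cite{XY} used these tools to construct geodesics with degenerate spatial Hessian.

The proof of Theorem \ref{main} starts from the duality of Darvas and Rubinstein \cite{DR} between geodesics and rooftop envelopes; see also \cite{RWN,ACLR}. The Legendre transform is central in \cite{GJWX,Jin} as well, where it is applied to $\eps$-geodesics. We instead regularize the envelopes, by a penalization in the style of Berman \cite{Ber1}. This gives one equation on the closed manifold $X$ for each value of the dual variable, and no boundary appears.

We differentiate this equation along local holomorphic maps that are unitary at one point. The computation replaces the analysis of third-order terms in \cite{HMW,Sze,CM}. The use of symmetries to bound second derivatives goes back to \cite{BT,Kry}, and unitary invariance is used for Hessian equations on flat domains in \cite{GMYZ}. For the gradient estimate we use the idea of Guo and Song \cite{GS} of comparing the solution with a $C^0$-close admissible function. The main new estimates are the joint Hessian bound in Proposition \ref{hess} and the strict concavity in the dual variable in Propositions \ref{time} and \ref{bdry}.

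Two questions remain open. We do not know whether \eqref{est} holds when both endpoints are degenerate, and we do not treat Dirichlet problems over Riemann surfaces without $S^1$-symmetry. Also, since our regularization is different, we make no claim about the $\eps$-geodesics of \cite{GJWX}.

The paper is organized as follows. Section 2 contains preliminaries, and Section 3 introduces the regularized equation. Section 4 proves the a priori estimates, and Section 5 solves the regularized equation. Sections 6 and 7 construct the geodesic and prove its uniqueness. Theorem \ref{main} is proved in Section 8, and Theorem \ref{sharp} in Section 9.

\section{Preliminaries}

As a set of Hermitian matrices, $\Upsilon$ is open and unitarily invariant. It is convex by the theorem of Davis \cite{Dav}, and it is stable under adding semipositive matrices by Weyl's inequalities. Averaging over $U(n)$ shows that $A\in\Upsilon$ implies $(\tr A/n)I\in\Upsilon$. Since $\Upsilon\ne\RR^n$, the trace is bounded below on $\Upsilon$. Therefore
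\[
F(A)=\sup\{r\in\RR:A-rI\in\Upsilon\}
\]
is finite, concave, nondecreasing and unitarily invariant. It satisfies $F(A+rI)=F(A)+r$, so it is Lipschitz. Moreover $\Upsilon=\{F>0\}$ and $\overline\Upsilon=\{F\ge0\}$.

\begin{lem}\label{smoothF}
For $\eps>0$ there are smooth, concave, unitarily invariant functions $F_\eps$ with
\[
F-C\eps\le F_\eps\le F,\qquad DF_\eps>0,\qquad \tr DF_\eps=1,\qquad |D^2F_\eps|\le C/\eps .
\]
\end{lem}
\begin{proof}
Let $F_\eps(A)$ be the average of $F(A+\eps B)$ over a standard Gaussian Hermitian matrix $B$. Only $DF_\eps>0$ needs comment. Suppose that $DF_\eps(A)[\xi\xi^*]=0$ for some $\xi\ne0$. The Gaussian density is positive and $DF[\xi\xi^*]\ge0$ a.e., so $F$ is constant in the direction $\xi\xi^*$. By invariance it is constant in every rank-one direction. It is then constant in the direction $I$, which is false.
\end{proof}

\begin{lem}\label{moll}
Every $f\in C^{1,1}(X)$ is the uniform limit of smooth functions $f_i$ with $\|f_i\|_{C^2}\le C\|f\|_{C^{1,1}}$ and $\inf F(\chi_{f_i})\ge\operatorname{ess\,inf}F(\chi_f)-o(1)$.
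\end{lem}
\begin{proof}
Mollify $f$ in finitely many holomorphic charts and patch with a partition of unity. The local mollifications converge in $C^1$, so the terms containing derivatives of the partition tend to zero uniformly. The last inequality follows from the concavity of $F$ and the continuity of $\omega$ and $\chi$.
\end{proof}

In particular, $\Hc\ne\emptyset$ under the hypotheses of Theorem \ref{main}. Absorbing an element of $\Hc$ into $\chi$, we assume from now on that
\[
F(\chi)\ge3\eta\quad\text{for some }\eta\in(0,1).
\]
For continuous functions $f_0,f_1$, the rooftop envelope is
\[
P(f_0,f_1)=\sup\{v\in\Hc^{1,1}:v\le\min(f_0,f_1)\}.
\]
It is $1$-Lipschitz in $(f_0,f_1)$ for the supremum norm.

We use Bony's maximum principle \cite{Bony} in the following form. Suppose that $v\in W^{2,r}_{\rm loc}(\RR^m)$, with $r>m$, has a local maximum at $x_0$. Then for every $\delta>0$, the set $\{D^2v\le\delta I\}$ has positive measure in every neighbourhood of $x_0$.

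We identify a real tangent vector with its $(1,0)$-part. The symbol $g$ denotes the Riemannian metric with $g(V,V)=g_{i\bar j}V^i\overline{V^j}$, and $\nabla$ is its Levi-Civita connection.

\section{The geodesic equation}

\subsection{The block domain}

For $a>0$ write $S(H)=A-bb^*/a$.

\begin{lem}\label{block}
The map $S$ is concave and nondecreasing. The set $\Dc$ is open, convex and stable under adding semipositive matrices. If $\Upsilon=\Upsilon_{g_2}$, then
\[
\partial\Dc=\{H\in\overline{\Dc}:a\,g_2(A)-b^*Dg_2(A)b=0\}.
\]
\end{lem}
\begin{proof}
The value of the Hermitian form $S(H)$ on $\xi\in\CC^n$ is the minimum over $c\in\CC$ of the value of $H$ on $(c,\xi)$. This gives the first two assertions.

Now let $\Upsilon=\Upsilon_{g_2}$. For $a>0$, the expression in the statement equals $a\,g_2(S(H))$. The polynomial $g_2$ is positive on $\Upsilon_{g_2}$ and zero on its boundary \cite[Section 2]{GJWX}. Finally, $|b|^2\le a(\tr A+C)$ on $\overline{\Dc}$, so $a=0$ forces $b=0$.
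\end{proof}

\subsection{Regularization}

Fix a large constant $\Lambda$. Let $\mathcal B$ be the set of pairs $(f_0,f_1)$ of smooth functions with $\|f_j\|_{C^2}\le\Lambda$. These functions need not be admissible. We consider the equation
\begin{equation}\label{pen}
F_\eps(\chi_\psi)=E_0+E_1\quad\text{on }X,\qquad E_j=e^{(\psi-f_j)/\eps}.
\end{equation}
It has at most one smooth solution, by the maximum principle. Every solution lies in $\Hc$.

Below, $C$ and $c$ are positive constants depending only on $X,\omega,\chi,\Upsilon,\eta,\Lambda$. We assume $0<\eps\le\eps_0$, where $\eps_0$ depends on the same data and is decreased finitely many times.

Given a solution $\psi$, put
\[
E=E_0+E_1,\qquad \beta_j=E_j/\eps,\qquad \beta=\beta_0+\beta_1,\qquad Q=DF_\eps(\chi_\psi),
\]
\[
Lu=Q^{i\bar j}u_{i\bar j},\qquad \Lc u=Lu-\beta u,\qquad |\zeta|_Q^2=Q^{i\bar j}\zeta_i\overline{\zeta_j}\le|\zeta|^2 .
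\]
The $Q$-norm of a real covector is that of its $(1,0)$-part. Since $\beta>0$, we have $\Lc u<0$ at a positive maximum of $u$. By concavity, for every smooth $v$,
\begin{equation}\label{conc}
L(\psi-v)\le E-F_\eps(\chi_v),\qquad\text{and in particular}\qquad L\psi\le E-2\eta .
\end{equation}

The linearized operator $\Lc$ is invertible. By the implicit function theorem, $\psi$ extends to a smooth family $\psi^p$ of solutions with data $(f_0,f_1-p)$, for $p$ near $0$. Put
\[
h=-\partial_p\psi^p\big|_{p=0},\qquad k=-\partial_p^2\psi^p\big|_{p=0}.
\]
After the Legendre transform, $h$ will be the time $t$ and $1/k$ will be the second time derivative.

\begin{lem}\label{hk}
We have $0<h<1$, $k>0$, and
\begin{gather}
\Lc h=-\beta_1,\qquad \Lc(1-h)=-\beta_0,\qquad \Lc\big(h(1-h)\big)\le-2|\partial h|_Q^2,\label{Lh}\\
\Lc k\le-\eps^{-1}\big(\beta_0h^2+\beta_1(1-h)^2\big).\label{Lk}
\end{gather}
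\end{lem}
\begin{proof}
Differentiating \eqref{pen} in $p$ gives $Lh=\beta_0h-\beta_1(1-h)$. This proves the first two identities, and it also gives
\[
\Lc\big(h(1-h)\big)=-2|\partial h|_Q^2-\beta_0h^2-\beta_1(1-h)^2 .
\]
Differentiating twice and using $D^2F_\eps\le0$ gives \eqref{Lk}. The signs of $h$, $1-h$ and $k$ follow by evaluating at their minimum points.
\end{proof}

\section{Hessian estimate for the regularized equation}

In this section $\psi$ is a smooth solution of \eqref{pen} with $(f_0,f_1)\in\mathcal B$.

\subsection{$C^0$ estimate}

\begin{lem}\label{C0}
We have $E\le C$ and $|\psi-P(f_0,f_1)|\le C\eps\log(1/\eps)$. In particular $|\psi|\le C$.
\end{lem}
\begin{proof}
At a maximum of $\psi-f_j$ we have $E_j\le F_\eps(\chi_{f_j})\le C$. Hence $E\le C$ everywhere and $\psi-C\eps\le\min(f_0,f_1)$. Since $\psi\in\Hc$, this gives $\psi-C\eps\le P(f_0,f_1)$.

Conversely, let $v\in\Hc^{1,1}$ satisfy $v\le\min(f_0,f_1)$. Put $v'=(1-\theta)v-\theta\Lambda$, so that $v-2\theta\Lambda\le v'\le\min(f_0,f_1)$. Choosing $\theta=C\eps$ with $C$ large, we have $F_\eps(\chi_{v'})\ge2\eps$ a.e. At a maximum point of $v'-\psi$, Bony's principle gives $E\ge2\eps$. At that point,
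\[
\psi\ge\min(f_0,f_1)+\eps\log\eps\ge v'+\eps\log\eps .
\]
Thus $v\le\psi+C\eps\log(1/\eps)$ everywhere. The last assertion follows from $|P(f_0,f_1)|\le\Lambda$.
\end{proof}

\subsection{Holomorphic variations}

For a $g$-orthonormal basis $V_1,\dots,V_{2n}$, put
\[
\Ec=\sum_m|\nabla^2\psi(V_m,\cdot)|_Q^2 .
\]
This does not depend on the basis. For a unit vector $V$, let $V^*=\langle\cdot,V\rangle$ be the dual $(1,0)$-covector, and put $q=|V^*|_Q^2\le1$. Then $|g(V,\cdot)|_Q^2=q/4$.

The next lemma extends $V$ to a vector field and prescribes the derivative of its length. The errors in \eqref{v1} that depend on $\zeta$ are controlled by $q$, and this is what the later estimates use.

\begin{lem}\label{var}
Let $V$ be a unit vector and $\zeta$ a $(1,0)$-covector at $x_0\in X$. There is a vector field $W$ near $x_0$, with $W(x_0)=V$ and $|\nabla W|+|\nabla^2W|\le C(1+|\zeta|)$ at $x_0$, for which the following hold at $x_0$. The function $\nu=\log|W|^2$ satisfies
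\begin{equation}\label{v1}
\partial\nu=\zeta-\overline{\zeta(V)}\,V^*,\qquad L\nu\le C+C|\zeta|^2q .
\end{equation}
Moreover,
\begin{equation}\label{v2}
|\Lc(W\psi)+\beta_0Vf_0+\beta_1Vf_1|\le C(1+|\zeta|),
\end{equation}
and for every $s\in\RR$,
\begin{equation}\label{v3}
\Lc\big(\nabla^2\psi(W,W)-2sWh-s^2k\big)\ge-C\beta-C(1+|\zeta|)^2\big(1+|\nabla\psi|+\sqrt\Ec\big).
\end{equation}
The constants do not depend on $\zeta$ or $s$.
\end{lem}
\begin{proof}
Take holomorphic coordinates $z$ centred at $x_0$, with uniform bounds, in which $|\xi|^2=\xi^*G(z)\xi$ and $G(0)=I$. We write vectors as columns and covectors as rows. Let $x(\tau)$ be the $g$-geodesic with $x(0)=0$ and $x'(0)=V$. For a skew-Hermitian matrix $Y$, put
\[
\Phi_\tau(z)=x(\tau)+G(x(\tau))^{-1/2}e^{\tau Y}z .
\]
Each $\Phi_\tau$ is holomorphic, $\Phi_0$ is the identity, and $d\Phi_\tau(0)$ is an isometry onto $T_{x(\tau)}X$. Let
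\[
W(z)=\partial_\tau\Phi_\tau(z)\big|_{\tau=0}=V+\big(Y-\tfrac12(G'+G'^*)\big)z,\qquad G'=V^i\partial_iG(0).
\]

\medskip\noindent\textbf{Step 1: the choice of $Y$.}
At the origin, $\partial\nu=V^*Y+\vartheta$, where
\[
\vartheta(\xi)=-\tfrac12V^*(G'+G'^*)\xi+V^*(\xi^i\partial_iG)V .
\]
The covector $\vartheta$ is bounded, and $\vartheta(V)=\frac12V^*(G'-G'^*)V$ is purely imaginary. Choose
\[
\zeta'=\zeta-\vartheta+\tfrac12\vartheta(V)V^*,\qquad Y=V\zeta'-\zeta'^*V^* .
\]
Then $V^*Y=\zeta'-\overline{\zeta'(V)}V^*=\zeta-\vartheta-\overline{\zeta(V)}V^*$. This is the first part of \eqref{v1}.

Let $D$ be the Chern connection, and let $\perp$ denote the Hermitian projection orthogonal to $V$. Since $W$ is holomorphic, at the origin we have
\[
\partial\bar\partial\nu(\xi,\bar\xi)\le|(D_\xi W)^\perp|^2+C|\xi|^2,\qquad
(D_\xi W)^\perp=-(V^*\xi)(\zeta'^*)^\perp+O(|\xi|).
\]
Taking the trace with $Q$ gives the second part of \eqref{v1}.

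\medskip\noindent\textbf{Step 2: differentiating the equation.}
Put $u_\tau=\psi^{s\tau}\circ\Phi_\tau$. Since $\Phi_\tau$ is holomorphic and $d\Phi_\tau(0)$ is an isometry, the equation at $x(\tau)$ reads
\begin{equation}\label{moved}
F_\eps\big((\Phi_\tau^*\chi+\ddc u_\tau)(0)\big)
=e^{(u_\tau(0)-f_0(x(\tau)))/\eps}+e^{(u_\tau(0)-f_1(x(\tau))+s\tau)/\eps}.
\end{equation}
For $j=1,2$, the $j$th derivative of $(\Phi_\tau^*\chi)(0)$ at $\tau=0$ is bounded by $C(1+|\zeta|)^j$. Differentiating \eqref{moved} once, with $s=0$, gives \eqref{v2}.

Now differentiate twice. The term containing $D^2F_\eps$ on the left is nonpositive, and the squares arising on the right are nonnegative. Hence $\ddot u=\partial_\tau^2u_\tau|_{\tau=0}$ satisfies
\begin{equation}\label{second}
\Lc\ddot u\ge-C(1+|\zeta|)^2-\sum_j\beta_j\nabla^2f_j(V,V)\ge-C(1+|\zeta|)^2-C\beta
\end{equation}
at the origin. Near the origin,
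\[
\ddot u=\nabla^2\psi(W,W)-2sWh-s^2k+Z\psi,
\]
where $Z(z)$ is the covariant acceleration of $\tau\mapsto\Phi_\tau(z)$ at $\tau=0$. In coordinates, $Z=\partial_\tau^2\Phi_\tau|_{\tau=0}+\Gamma(W,W)$, where $\Gamma$ denotes the Christoffel symbols. Thus the first two derivatives of $Z$ at the origin are bounded by $C(1+|\zeta|)^2$.

Since $x(\tau)$ is a geodesic, $Z(0)=0$. Therefore $\Lc(Z\psi)$ contains no third derivatives of $\psi$ at the origin, and
\[
|\Lc(Z\psi)|\le C(1+|\zeta|)^2\big(|\nabla\psi|+\sqrt\Ec\big).
\]
Together with \eqref{second}, this proves \eqref{v3}.
\end{proof}

\subsection{Gradient estimate}

The weight in the next proof follows \cite[Section 3]{GS}.

\begin{prop}\label{grad}
We have $|\nabla\psi|\le C$.
\end{prop}
\begin{proof}
\textbf{Step 1.} Let $N\ge1$ be a constant to be fixed, and put $\theta=1/(10N)$. Suppose first that $\tilde\psi\in\Hc$ is such that $v=\psi-\tilde\psi$ takes values in $[-\theta,0]$. Put
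\[
\phi=N\psi-5N^2v^2 .
\]
By \eqref{conc}, $Lv\le E+C\eps$. Since $0\le-10N^2v\le N$, we get
\[
L\phi\le-2N\eta+2NE+CN\eps-10N^2|\partial v|_Q^2 .
\]

Let $e^{-\phi}|\nabla\psi|$ attain its maximum $M>0$ at $x_0$. Apply Lemma \ref{var} with $V=\nabla\psi/|\nabla\psi|$ and $\zeta=-2N\partial\tilde\psi$. Then $W\psi\le Me^{\phi+\nu/2}$ near $x_0$, with equality at $x_0$. At that point, therefore,
\[
\beta+\frac{\Lc(W\psi)}{|\nabla\psi|}\le L\phi+\tfrac12L\nu+|\partial\phi+\tfrac12\partial\nu|_Q^2 .
\]
By \eqref{v1}, $\partial\phi+\frac12\partial\nu=(N-10N^2v)\partial v-\frac12\overline{\zeta(V)}V^*$. Its squared $Q$-norm is at most $8N^2|\partial v|_Q^2+|\zeta|^2q$. Using \eqref{v2}, we obtain
\begin{equation}\label{gradineq}
\beta-\frac{C(1+|\zeta|+\beta)}{|\nabla\psi|}
\le C_1-2N\eta+2N\eps\beta+CN\eps-2N^2|\partial v|_Q^2+C|\zeta|^2q,
\end{equation}
where $C_1$ and $C$ are independent of $N$ and $\tilde\psi$. Fix $N=(C_1+2)/\eta$, and take $\eps_0$ so small that $2N\eps\le\frac12$ and $CN\eps\le1$.

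By the choice of $V$,
\[
q|\nabla\psi|^2=4|\partial\psi|_Q^2\le8|\partial v|_Q^2+8|\partial\tilde\psi|^2 .
\]
Suppose that $|\nabla\psi|(x_0)$ is large in terms of $\|\nabla\tilde\psi\|_\infty$. Then the last two terms of \eqref{gradineq} add up to at most $1$, and the left side is at least $\beta/2-1$. This gives $-1\le-C_1-2$, a contradiction. Since $\phi$ is bounded, $\|\nabla\psi\|_\infty$ is bounded in terms of $\|\nabla\tilde\psi\|_\infty$.

\medskip\noindent\textbf{Step 2.} The number $\theta$ does not depend on $\tilde\psi$. Decrease $\eps_0$ so that the error in Lemma \ref{C0} is at most $\theta/8$. Cover $\mathcal B$ by finitely many subsets of $C^0$-diameter at most $\theta/4$. Any two solutions with data in the same subset, and with any parameters $\eps\le\eps_0$, differ by at most $\theta/2$.

For each subset that admits a solution, fix one solution $\hat\psi$. Step 1 applies with $\tilde\psi=\hat\psi+\theta/2$ to every solution with data in that subset. Only finitely many functions $\hat\psi$ occur, so the bound is uniform.
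\end{proof}

\begin{lem}\label{boch}
We have $L|\nabla\psi|^2\ge\Ec-C(1+\beta)$ and $\big|\partial|\nabla\psi|^2\big|_Q^2\le C\Ec$.
\end{lem}
\begin{proof}
The second inequality follows from Proposition \ref{grad}. For the first, extend an orthonormal basis $V_m$ at $x_0$ to fields $W_m$, using Lemma \ref{var} with $\zeta=0$. Then $|\nabla\psi|^2=\sum g^{ml}(W_m\psi)(W_l\psi)$, where $(g^{ml})$ is the inverse of the Gram matrix. At $x_0$ this matrix is the identity, and its first two derivatives are bounded.

By \eqref{v2}, $|L(W_m\psi)|\le C(1+\beta)$. Also $d(W_m\psi)=\nabla^2\psi(V_m,\cdot)+O(1)$. The product rule gives $L|\nabla\psi|^2\ge2\Ec-C\sqrt\Ec-C(1+\beta)$, and the claim follows.
\end{proof}

\subsection{Real Hessian estimate}

\begin{prop}\label{hess}
We have
\[
|\nabla^2\psi|\le C,\qquad |\nabla h|^2\le C\big(k+h(1-h)\big).
\]
\end{prop}
\begin{proof}
Put $\tilde k=k+h(1-h)>0$, and let $\lambda_1$ be the largest eigenvalue of $\nabla^2\psi+dh\otimes dh/\tilde k$. The lower bound on $\tr\chi_\psi$ and Proposition \ref{grad} give $\Delta_g\psi\ge-C$. It therefore suffices to prove that $\lambda_1\le C$.

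Put $\phi=N\psi-\mu|\nabla\psi|^2$, with constants $N\ge1$ and $0<\mu\le1$ to be chosen. Suppose that $e^{-\phi}\lambda_1$ attains a maximum $M>0$ at $x_0$. Let $V$ be a unit eigenvector for $\lambda_1$ there, and put $s=-Vh/\tilde k$ at $x_0$. The eigenvector equation is
\[
\nabla^2\psi(V,\cdot)-s\,dh=\lambda_1\,g(V,\cdot).
\]
Taking $Q$-norms gives
\begin{equation}\label{qsmall}
\lambda_1^2\,q\le8\Ec+8s^2|\partial h|_Q^2 .
\end{equation}

Apply Lemma \ref{var} with $\zeta=-N\partial\psi$, and put
\[
\Theta=\nabla^2\psi(W,W)-2sWh-s^2\tilde k .
\]
Near $x_0$ we have $\Theta\le\lambda_1|W|^2\le Me^{\phi+\nu}$, with equality at $x_0$. At that point, therefore,
\[
\beta+\frac{\Lc\Theta}{\lambda_1}\le L\phi+L\nu+|\partial\phi+\partial\nu|_Q^2 .
\]
By \eqref{v3} and the last inequality in \eqref{Lh},
\[
\Lc\Theta\ge2s^2|\partial h|_Q^2-C\beta-CN^2\big(1+\sqrt\Ec\big).
\]
By \eqref{v1}, $\partial\phi+\partial\nu=-\mu\,\partial|\nabla\psi|^2-\overline{\zeta(V)}V^*$. Hence \eqref{conc}, \eqref{v1} and Lemma \ref{boch} give
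\[
L\phi+L\nu+|\partial\phi+\partial\nu|_Q^2\le N(\eps\beta-2\eta)+C_2(1+\mu\beta)-(\mu-C_2\mu^2)\Ec+CN^2q,
\]
where $C_2\ge1$ is independent of $N$ and $\mu$.

Fix $\mu=1/(4C_2)$ and $N=(C_2+1)/\eta$, and require $N\eps_0\le\frac14$. Combining the last three displays with \eqref{qsmall}, we find
\[
1+\frac\beta2+\frac\mu2\Ec+\frac{2s^2|\partial h|_Q^2}{\lambda_1}
\le\frac{C(1+\beta+\sqrt\Ec)}{\lambda_1}+\frac{C(\Ec+s^2|\partial h|_Q^2)}{\lambda_1^2}.
\]
This is impossible if $\lambda_1(x_0)$ is large. Since $\phi$ is bounded, $\lambda_1\le C$ everywhere.
\end{proof}

\subsection{Time and boundary estimates}

So far we have used no admissibility of $f_0$ or $f_1$. The lower bound for $k$ uses the strict admissibility of one of them.

\begin{prop}\label{time}
If $F(\chi_{f_0})\ge3\eta$, then $k\ge c\,h(1-h)$.
\end{prop}
\begin{proof}
\textbf{Step 1: a barrier.} By Lemma \ref{C0}, we can choose $C_0$ so that $\rho=f_0-\psi+C_0\eps\ge\eps$. By \eqref{conc}, $L\rho\ge2\eta-\eps\beta$. The function $\rho$ is positive and has bounded Hessian, so $|\nabla\rho|^2\le C\rho$. We can therefore fix $\alpha\in(\frac12,1)$ so close to $1$ that
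\[
\Lc\rho^\alpha\ge\alpha\rho^{\alpha-1}(\eta-\eps\beta)-\beta\rho^\alpha\ge\tfrac\eta2\rho^{\alpha-1}-2\beta\rho^\alpha .
\]
The quantity $\beta_0\rho=e^{C_0}(\rho/\eps)e^{-\rho/\eps}$ is at most $\eta/8$ unless $\rho\le C\eps$. Hence
\[
\Lc\rho^\alpha\ge\tfrac\eta4\rho^{\alpha-1}-C_3(\beta_1+\beta\eps^\alpha).
\]

Put $y=h+\eps^\alpha$ and $w=\rho^\alpha-C_3y$. Since $\Lc y=-\beta_1-\beta\eps^\alpha$, we get $\Lc w\ge\frac\eta4\rho^{\alpha-1}>0$. Thus $w\le0$, that is, $\rho^\alpha\le C_3y$. Define $\sigma\in(\frac12,1)$ by $2\sigma-2=1-1/\alpha$. We have shown that
\begin{equation}\label{w}
-C_3y\le w\le0,\qquad \Lc w\ge c\,y^{2\sigma-2}.
\end{equation}

\medskip\noindent\textbf{Step 2: a bound on one level set of $h$.} Since $Lh\ge-\beta_1$,
\[
\Lc y^\sigma\ge-y^{\sigma-2}|\partial h|_Q^2-\beta_0y^\sigma-\beta_1(y^{\sigma-1}+y^\sigma).
\]
Separating the cases $h\le\sqrt\eps$ and $h>\sqrt\eps$ gives $y^\sigma\le2\eps^{1/4}+2h^2/\eps$. Separating the cases $h\le\frac12$ and $h>\frac12$ gives $y^{\sigma-1}+y^\sigma\le C+C(1-h)^2/\eps$. By \eqref{Lh} and \eqref{Lk}, there is then a constant $C_4\ge1$ with
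\[
\Lc y^\sigma\ge-y^{\sigma-2}|\partial h|_Q^2+C_4\,\Lc(k+h+\eps^{1/4}).
\]
For $B>0$, the function $U=y^\sigma+Bw-C_4(k+h+\eps^{1/4})$ therefore satisfies
\[
\Lc U\ge cB\,y^{2\sigma-2}-y^{\sigma-2}|\partial h|_Q^2 .
\]

At a positive maximum of $U$ we have $k+h\le y^\sigma$. Proposition \ref{hess} then gives $|\partial h|_Q^2\le Cy^\sigma$, with $C$ independent of $B$. For $B$ large this makes $\Lc U>0$, which is impossible. Hence $U\le0$, and
\[
C_4k\ge h^\sigma-Ch-C\eps^{1/4}.
\]
Since $\sigma<1$, there are constants $h_1\in(0,\frac12)$ and $c_1\in(0,1)$ such that $k\ge c_1$ on $\{h=h_1\}$ for all small $\eps$.

\medskip\noindent\textbf{Step 3: propagation.} For small $\eps$, \eqref{Lh} and \eqref{Lk} give
\[
\Lc(c_1h-k)\ge0\ \text{ on }\{h<h_1\},\qquad
\Lc\big(c_1(1-h)-k\big)\ge0\ \text{ on }\{h>h_1\}.
\]
Both functions are nonpositive on $\{h=h_1\}$. The maximum principle on these two sets gives $k\ge c_1h(1-h)$.
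\end{proof}

A smooth strictly admissible endpoint can be absorbed into $\chi$. In that case the factor $h$ can be removed, up to a term that disappears in the limit.

\begin{prop}\label{bdry}
If $f_0=0$, then $Ck\ge\eta(1-h)-E_0$.
\end{prop}
\begin{proof}
At a point where $\nabla\psi\ne0$, apply Lemma \ref{var} with $V=\nabla\psi/|\nabla\psi|$ and $\zeta=0$. We have $W\psi\le|W||\nabla\psi|$, with equality at that point. There $d|W|=0$ and $L|W|\le C$. Since $f_0=0$, \eqref{v2} gives
\[
\Lc|\nabla\psi|\ge\Lc(W\psi)-C|\nabla\psi|\ge-C(1+\beta_1).
\]
Let $w$ be as in \eqref{w}, so that $\Lc w\ge c$. For $B$ large, the function $U=|\nabla\psi|+B(w-h)$ satisfies $\Lc U>0$ wherever $\nabla\psi\ne0$. It is negative wherever $\nabla\psi=0$. Thus $U\le0$, and
\[
|\nabla\psi|\le C(h+\eps^\alpha).
\]

Now $E_0=e^{\psi/\eps}$ and $\beta E_0=\beta_0E$. Using \eqref{conc}, \eqref{Lk} and $\alpha>\frac12$, we obtain for small $\eps$
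\begin{align*}
\Lc E_0&=\beta_0\big(L\psi-E+\eps^{-1}|\partial\psi|_Q^2\big)\\
&\le\beta_0\big(-2\eta+C\eps^{2\alpha-1}+Ch^2/\eps\big)\le-\eta\beta_0-C\Lc k .
\end{align*}
Since $\Lc(1-h)=-\beta_0$, this says that $\Lc\big(\eta(1-h)-E_0-Ck\big)\ge0$. The maximum principle concludes the proof.
\end{proof}

\section{Existence for the regularized equation}

\begin{prop}\label{exist}
For $\eps\le\eps_0$ and $(f_0,f_1)\in\mathcal B$, equation \eqref{pen} has a smooth solution.
\end{prop}
\begin{proof}
The function $\psi=0$ solves \eqref{pen} when both data equal $f_*=-\eps\log(F_\eps(\chi)/2)$. By Lemma \ref{smoothF}, $\|f_*\|_{C^2}$ is bounded independently of $\eps$ and $\Lambda$. We take $\Lambda$ larger than this bound, so that the segment from $(f_*,f_*)$ to $(f_0,f_1)$ lies in $\mathcal B$.

The set of points of this segment at which \eqref{pen} is solvable is open, because $\Lc$ is invertible. Lemma \ref{C0} and Propositions \ref{grad} and \ref{hess} bound the solutions in $C^2$. For fixed $\eps$, the equation is then uniformly elliptic along the solutions, and it is concave in the real Hessian. The Evans--Krylov theorem \cite[Theorem 17.14]{GT} gives a $C^{2,\alpha'}$ bound for some $\alpha'>0$, and Schauder estimates give all higher bounds. Hence the set is also closed.
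\end{proof}

The next statement is known for plurisubharmonic and $m$-subharmonic envelopes in various forms \cite{DR,Tos,CZ,CM}.

\begin{cor}\label{env}
If $f_0,f_1\in C^{1,1}(X)$, then $P(f_0,f_1)\in\Hc^{1,1}$.
\end{cor}
\begin{proof}
Approximate $f_0$ and $f_1$ by Lemma \ref{moll}, and solve \eqref{pen}. As $\eps\to0$, the solutions converge uniformly to $P(f_0,f_1)$ and remain bounded in $C^2$. The condition $\chi_\psi\in\overline\Upsilon$ is closed and convex, so it is preserved by weak limits of the Hessians.
\end{proof}

\section{Approximation of the geodesic}\label{approx}

Let $\varphi_0,\varphi_1\in\Hc^{1,1}$, with $\varphi_0$ strictly admissible. Put $R=\|\varphi_1-\varphi_0\|_\infty+1$ and
\begin{equation}\label{leg}
\Psi_p=P(\varphi_0,\varphi_1-p),\qquad
\varphi(x,t)=\sup_{p\in\RR}\big(\Psi_p(x)+pt\big),\quad 0\le t\le1 .
\end{equation}
We have $\Psi_p=\varphi_0$ for $p\le1-R$ and $\Psi_p=\varphi_1-p$ for $p\ge R-1$. The supremum may therefore be taken over $|p|\le R$, and $\varphi(\cdot,j)=\varphi_j$ for $j=0,1$. Since $\Hc^{1,1}$ is convex, $\Psi_p$ is concave in $p$. Its slopes lie in $[-1,0]$, so Legendre duality gives
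\begin{equation}\label{dual}
\Psi_p(x)=\min_{0\le t\le1}\big(\varphi(x,t)-pt\big).
\end{equation}

\begin{prop}\label{limit}
The function $\varphi$ is a weak geodesic. It is Lipschitz and satisfies \eqref{est}. If $\varphi_0=0$, then $\partial_t^2\varphi\le C/(1-t)$.
\end{prop}
\begin{proof}
Choose smooth $f_{j,\eps}\to\varphi_j$ by Lemma \ref{moll}, taking $f_{0,\eps}=0$ if $\varphi_0=0$. After decreasing $\eta$, we may assume that $F(\chi_{f_{0,\eps}})\ge3\eta$. Choose $\Lambda$ so that $(f_{0,\eps},f_{1,\eps}-p)\in\mathcal B$ for $|p|\le R+1$.

Let $\psi_\eps(\cdot,p)$ be the corresponding solution of \eqref{pen}. It is smooth in $(x,p)$, and it converges uniformly to $\Psi_p$ by Lemma \ref{C0}. Thus
\[
\varphi_\eps(x,t)=\max_{|p|\le R}\big(\psi_\eps(x,p)+pt\big)
\]
converges uniformly to $\varphi$. By Proposition \ref{grad}, these functions are uniformly Lipschitz.

\medskip\noindent\textbf{Step 1: the estimates.} The function $h=-\partial_p\psi_\eps$ is strictly increasing in $p$. Hence
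\[
h(x,-R)\le\psi_\eps(x,-R)-\psi_\eps(x,1-R)\to0
\]
uniformly, and similarly $h(x,R)\to1$. On any compact subset of $X\times(0,1)$ and for small $\eps$, the maximum defining $\varphi_\eps$ is therefore attained at the unique point $p=p_\eps(x,t)$ where $h=t$. On such a set $\varphi_\eps$ is smooth, and implicit differentiation gives
\[
\partial_t\varphi_\eps=p_\eps,\qquad
\partial_t^2\varphi_\eps=\frac1k,\qquad
d_X\partial_t\varphi_\eps=-\frac{dh}{k},\qquad
\nabla_X^2\varphi_\eps=\nabla^2\psi_\eps+\frac{dh\otimes dh}{k}.
\]
In the same way $S(H_{\varphi_\eps})=\chi_{\psi_\eps}$, so that $H_{\varphi_\eps}\in\Dc$.

Propositions \ref{hess} and \ref{time} give $k\ge c\,t(1-t)$ and $|\nabla h|^2\le Ck$. Thus $\varphi_\eps$ satisfies \eqref{est} with uniform constants. These inequalities and the condition $H\in\overline{\Dc}$ are closed convex conditions on the Hessian. They pass to the limit $\varphi$, which is locally $C^{1,1}$ on $X\times(0,1)$.

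Suppose now that $\varphi_0=0$. Since $\partial_pE_0=-hE_0/\eps$, Proposition \ref{bdry} gives
\[
\eta(1-t)\,\partial_t^2\varphi_\eps\le C+E_0\,\partial_tp_\eps
=C-\frac\eps t\,\partial_t\big[E_0(x,p_\eps(x,t))\big].
\]
The function $E_0$ is bounded, so the last term tends to zero in the sense of distributions on $X\times(0,1)$. Hence $\eta(1-t)\partial_t^2\varphi\le C$.

\medskip\noindent\textbf{Step 2: the equation.} Almost every point is a point where $\varphi$ has a second-order Taylor expansion. Let $(x_0,t_0)$ be such a point, and suppose that $H_\varphi(x_0,t_0)\in\Dc$. There is then a smooth function $v$ that touches $\varphi$ strictly from below at $(x_0,t_0)$ and has $H_v\in\Dc$ nearby.

The functions $\varphi_\eps-v$ have local minima at points $(x_\eps,t_\eps)\to(x_0,t_0)$. At these points $H_{\varphi_\eps}\ge H_v$, and $p_\eps=\partial_tv$ tends to $p_0=\partial_t\varphi(x_0,t_0)$. By Lemma \ref{block},
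\[
E_0+E_1=F_\eps\big(S(H_{\varphi_\eps})\big)\ge F_\eps\big(S(H_v)\big),
\]
and the right side is bounded below by a positive number independent of $\eps$. Therefore $\psi_\eps\ge\min(f_{0,\eps},f_{1,\eps}-p_\eps)-O(\eps)$ at $(x_\eps,p_\eps)$. In the limit,
\[
\varphi(x_0,t_0)-p_0t_0\ge\min\big(\varphi(x_0,0),\ \varphi(x_0,1)-p_0\big).
\]
But $\partial_t^2\varphi(x_0,t_0)>0$, so the convex function $t\mapsto\varphi(x_0,t)-p_0t$ has a strict minimum at $t_0$. This contradiction proves \eqref{geo}.
\end{proof}

\section{Uniqueness of the geodesic}

\begin{prop}\label{uniq}
Let $u$ and $v$ be weak geodesics with $u\le v$ on $X\times\{0,1\}$. Then $u\le v$.
\end{prop}
\begin{proof}
Let $\underline u=t^2-B$, with $B$ so large that $\underline u\le v$ on $X\times\{0,1\}$. Since $\chi\in\Upsilon$, there is $\delta>0$ with $H_{\underline u}-\delta I\in\Dc$ everywhere. For $0<\theta<1$, put $u_\theta=(1-\theta)u+\theta\underline u$. By convexity, $H_{u_\theta}-\theta\delta I\in\Dc$ a.e.

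Suppose that $u_\theta-v$ has a positive maximum. It is attained in the interior. By Bony's principle, $H_v\ge H_{u_\theta}-\theta\delta I$ on a set of positive measure. On that set $H_v\in\Dc$, contrary to \eqref{geo}. Hence $u_\theta\le v$, and we let $\theta\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Equation \eqref{geo} and the estimates \eqref{est} are invariant under $t\mapsto1-t$. We may therefore assume that $\varphi_0$ is strictly admissible. Part (1) then follows from Propositions \ref{limit} and \ref{uniq}.

If $\varphi_0\in\Hc$, replace $\chi$ by $\chi_{\varphi_0}$ and subtract $\varphi_0$ from all potentials. The last assertion of Proposition \ref{limit} gives $\partial_t^2\varphi\le C/(1-t)$.

If also $\varphi_1\in\Hc$, apply the same argument to the reversed geodesic. By uniqueness, $\partial_t^2\varphi\le C/t$. Thus $\partial_t^2\varphi$ is bounded, and by \eqref{est} so is the full real Hessian of $\varphi$.
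\end{proof}

\section{Sharpness}

We use \eqref{leg} and \eqref{dual}, together with the fact that $\Psi_p\in\Hc^{1,1}$ by Corollary \ref{env}.

\subsection{Failure of interior $C^2$ regularity}

The idea is to lower $\varphi_0$ near $x_0$ until it touches one envelope $\Psi_{p_0}$. The envelopes with $p\ge p_0$ are then unchanged.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $\varphi$ be the geodesic from $\varphi_0$ to $\varphi_1$. Put $u(t)=\varphi(x_0,t)$, which is a convex $C^{1,1}$ function. It is not affine. Indeed, if it were affine with slope $p$, the $C^1$ function $\Psi_p$ would touch both $\varphi_0$ and $\varphi_1-p$ from below at $x_0$. This would force $d\varphi_0=d\varphi_1$ there.

Choose $t_0\in(0,1)$ at which $u''(t_0)$ exists and is positive. Put $p_0=u'(t_0)$ and $\rho=\varphi_0-\Psi_{p_0}\ge0$. By \eqref{dual},
\[
\rho_0:=\rho(x_0)=\int_0^{t_0}t\,u''(t)\,dt>0 .
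\]
We can make $\rho_0$ arbitrarily small by choosing $t_0$ close to the infimum of the support of $u''$.

\medskip\noindent\textbf{Step 1: the new endpoint.} Take a coordinate ball $B=\{|z|<r\}$ centred at $x_0$, with $r<1$, on which $\rho_0/2<\rho<2\rho_0$. Since $\rho\in C^{1,1}$, the plurisubharmonic function
\[
w(z)=-\rho_0-d\rho_{x_0}(z)+N|z|^2
\]
satisfies $w\ge-\rho$ on $B$ when $N$ is large. Choose $r_1<r/2$ such that $w<-\frac34\rho_0$ for $|z|\le r_1$.

Let $\theta$ be a cutoff function supported in $B$ and equal to $1$ for $|z|\le r/2$. Put $\ell=\delta\,\theta\log|z|\le0$. For small $\delta>0$, we have $\chi_{\varphi_0+\ell}\in\Upsilon$ away from $x_0$, and $\ell\ge-\rho_0/2$ outside $\{|z|<r_1/2\}$.

Let $M$ be a regularized maximum of two variables. Thus $M$ is smooth, convex and nondecreasing, it satisfies $\max\le M\le\max+\rho_0/8$, and it equals the maximum when its arguments differ by at least $\rho_0/8$. Define
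\[
\tilde\varphi_0=\varphi_0+M(w,\ell)\ \text{ for }|z|<r_1,\qquad
\tilde\varphi_0=\varphi_0+\ell\ \text{ elsewhere}.
\]
We have $M(w,\ell)=w$ near $x_0$, and $M(w,\ell)=\ell$ for $r_1/2\le|z|<r_1$. Also, $M(w,\ell)$ is plurisubharmonic and nonpositive for $|z|<r_1$. Hence $\tilde\varphi_0\in\Hc$, and
\[
\Psi_{p_0}\le\tilde\varphi_0\le\varphi_0,\qquad
\tilde\varphi_0(x_0)=\Psi_{p_0}(x_0),\qquad
|\tilde\varphi_0-\varphi_0|\le2\rho_0 .
\]

\medskip\noindent\textbf{Step 2: the new geodesic.} Let $\tilde\Psi_p=P(\tilde\varphi_0,\varphi_1-p)$. For $p\ge p_0$ we have $\Psi_p\le\Psi_{p_0}\le\tilde\varphi_0\le\varphi_0$, so $\tilde\Psi_p=\Psi_p$. For $p\le p_0$ we have $\tilde\Psi_p(x_0)\le\tilde\varphi_0(x_0)=\Psi_{p_0}(x_0)$. Therefore
\[
\tilde\varphi(x_0,t)=\sup_{p\ge p_0}\big(\Psi_p(x_0)+pt\big)
=\begin{cases}u(t_0)+p_0(t-t_0),&t\le t_0,\\ u(t),&t\ge t_0.\end{cases}
\]
The one-sided second derivatives at $t_0$ are $0$ and $u''(t_0)>0$.
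\end{proof}

\subsection{The rate at a degenerate endpoint}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Let $X=(\CC/(8\mathbb Z+8\sqrt{-1}\,\mathbb Z))^n$ with its flat metric. Let $\chi$ be a constant multiple of $\omega$ that lies in $\Upsilon$. There is $\kappa\in(0,\infty)$ such that a $C^{1,1}$ function $v$ of $z_1=x+\sqrt{-1}\,y$ alone lies in $\Hc^{1,1}$ exactly when $\Delta v\ge-\kappa$. Our endpoints will depend only on $z_1$. By translation invariance, so will all the envelopes $\Psi_p$.

\medskip\noindent\textbf{Step 1: the endpoint.} Define an $8$-periodic $C^{1,1}$ function $v$ of $x$, symmetric about $x=-2$, by
\[
v=\kappa\big(\tfrac12(x+2)^2-1\big)\ \text{on }[-2,-1],\qquad
v=-\tfrac12\kappa x^2\ \text{on }[-1,0],\qquad
v=0\ \text{on }[0,2].
\]
Then $v\le0$ and $v\in\Hc^{1,1}$. Given $\gamma<1$, fix $\mu\in(1,2)$ with $\mu(2-\gamma)>2$. Fix also an angle $\vartheta_0$ with $\pi/4<\vartheta_0<\min(\pi/3,\pi/(2\mu))$.

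Use polar coordinates $(r,\vartheta)$ centred at $z_1=-1$. The function equal to $r^2\cos2\vartheta$ for $|\vartheta|\le\pi/4$, and to zero elsewhere, is subharmonic. Averaging its rotations through small angles with a smooth weight, we obtain a subharmonic $C^{1,1}$ function $\rho=r^2m(\vartheta)\ge0$. Here $m$ is smooth, $m(0)>0$, and $m=0$ for $|\vartheta|\ge\vartheta_0$.

Let $\theta(x)$ be a cutoff function equal to $1$ for $x\le\frac12$ and to $0$ for $x\ge1$. The support of $\theta\rho$ lies inside the square $(-4,4)^2$, so $\theta\rho$ defines a function on $X$. Put
\[
\varphi_0=0,\qquad \varphi_1=v+\delta\,\theta\rho .
\]
Since $\Delta v=0$ where $\theta$ varies, $\varphi_1\in\Hc^{1,1}$ for small $\delta>0$.

\medskip\noindent\textbf{Step 2: comparison in a triangle.} Let $T=\{|\vartheta|<\vartheta_0,\ x<0\}$. On $T$ we have $\Delta v=-\kappa$, so $\Psi_p+p-v$ is subharmonic there. This function is at most $0$ on the two sides $|\vartheta|=\vartheta_0$, where $\varphi_1=v$. It is at most $p$ on the side $x=0$, where $\varphi_0=v$ and $r\ge1$. For $p\ge0$, the maximum principle gives
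\begin{equation}\label{tri}
\Psi_p\le v-p(1-\varpi)\ \text{ on }T,\qquad \varpi=\frac{r^\mu\cos\mu\vartheta}{\cos\mu\vartheta_0}.
\end{equation}
Also $v\le\min(\varphi_0,\varphi_1)$, so $v\le\Psi_0$. Hence $\Psi_0=v$ on $T$.

Fix a point of $T$ with $\vartheta=0$ and $r$ small, and let $u(t)$ be the geodesic at that point. By \eqref{dual}, $\min u=v$. Let $t_*$ be the largest minimum point of $u$. For $p>0$, let $t_p$ minimize $u(t)-pt$. By \eqref{dual} and \eqref{tri},
\[
v-pt_p\le\Psi_p\le v-p(1-\varpi).
\]
Since $t_p\to t_*$ as $p\downarrow0$, we get $1-t_*\le\varpi\le Cr^\mu$. Moreover $u(1)-u(t_*)=\delta m(0)r^2>0$. Thus $0<t_*<1$ and $u'(t_*)=0$.

Suppose that $\partial_t^2\varphi\le C(1-t)^{-\gamma}$ a.e. By continuity, this inequality holds in the sense of distributions on every line $\{\mathrm{pt}\}\times(0,1)$. Then
\[
\delta m(0)r^2=\int_{t_*}^1(1-t)\,u''(t)\,dt\le C(1-t_*)^{2-\gamma}\le Cr^{\mu(2-\gamma)}.
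\]
This fails as $r\to0$, because $\mu(2-\gamma)>2$.
\end{proof}

\end{document}
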